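# Closed points and saturation in stacks of Gorenstein curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gori, Modin and Pernice described the closed points of the stack of $A_r$-stable curves, leaving one case open. They deduced that, for $r<2g$ or $n>2$, the smooth locus is saturated in every open substack that has a good moduli space. We classify the closed points for arbitrary Gorenstein singularities, with no reductivity hypothesis, and settle the open case. We extend the saturation theorem to Gorenstein curves and find its exact range of validity for $A_r$-stable curves. We also answer a question from the sequel to their paper: the inclusion of $A_r$-stable curves into Gorenstein curves is $\Theta$-complete and S-complete.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$, and let $2g-2+n>0$. Let $\mathcal G_{g,n}$ be the stack of reduced connected projective Gorenstein curves of genus $g$, with $n$ distinct smooth markings and $\omega(\sum p_i)$ ample. Let $\mathcal M^r_{g,n}\subset\mathcal G_{g,n}$ be the open substack of curves with only $A_m$-singularities, $m\le r$.

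### Previous results

The paper [GMP1] contains the following two results.

* **Closed points** [GMP1, §4.4]. Closed points of $\mathcal M^r_{g,n}$ are "special" curves, and the converse holds if $n\ge1$ or $r\le 2g$. The case $n=0$, $r\ge 2g+1$ is left open. There, automorphism groups can be non-reductive, so a specialization need not come from a family over $\Theta=[\mathbb A^1/\mathbb G_m]$.
* **Saturation** [GMP1, Theorem A]. If $r<2g$ or $n>2$, then $\mathcal M_{g,n}$ is saturated in every open $\mathcal U$ with $\mathcal M_{g,n}\subset\mathcal U\subset\mathcal M^r_{g,n}$ that has a good moduli space.

The sequel [GMP2, Question 1.2] asks whether the inclusion $\mathcal M^r_{g,n}\subset\mathcal G_{g,n}$ is $\Theta$-complete and S-complete. The third paper [GMP3] concerns proper good moduli spaces for $r\le5$.

For general Gorenstein curves, Chen–Yu [CY] and Tasin–Viviani [TV] constructed two kinds of isotrivial degeneration. These give necessary conditions for a curve to be a closed point. I know of no earlier converse beyond type $A$ in general genus. Genus one is studied in [G1], and I claim no novelty in that genus. I have seen only excerpts of [GMP3] and [G1].

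### New results

The following terms are made precise in §2.

* A *piece* of $C$ is a connected component of the pointed normalization of $C$ at some set of nodes, possibly empty.
* An *atom* is the projective completion of a non-nodal Gorenstein singularity with $\mathbb G_m$-action, marked at some of its points at infinity.
* $C$ is *atomic* if each non-nodal singular point lies on a piece that is an atom.
* Every curve $C$ specializes to an atomic curve $C^{\rm at}$. This is the degeneration of [TV].
* If a nonzero differential $\sigma$ on a piece $E$ generates $\omega_E$ at all singular points, then $E$ specializes to an atom $Y(E,\sigma)$. This is the degeneration of [CY]. If $Y(E,\sigma)\not\cong E$, replacing $E$ by $Y(E,\sigma)$ gives a *contraction* of $C$.

**Theorem 1.1.** *Let $\mathcal X\subset\mathcal G_{g,n}$ be an open substack stable under $C\mapsto C^{\rm at}$. A curve $C\in\mathcal X(k)$ is a closed point of $\mathcal X$ if and only if it is atomic and no contraction of $C$ lies in $\mathcal X$.*

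This applies, for all $g$ and $n$, to every $\mathcal M^r_{g,n}$, to the stack of curves with ADE singularities, and to $\mathcal G_{g,n}$ itself. We make two cases explicit.

**Corollary 1.2.** *A curve in $\mathcal M^r_{g,n}$ is closed if and only if it is atomic and the following holds for $2\le m\le r$. Suppose a piece is the completion of $y^2=f(x)$ with $\deg f=m+1$, all its markings lie at infinity, and all its points at infinity are marked if $m\le3$. Then this piece is isomorphic to the one with $f=x^{m+1}$.*

For $n=0$ and $r\ge2g+1$ this gives the converse left open in [GMP1].

Call an atom *principal* if its conductor exponent is $2$ on each marked branch and $3$ on each unmarked branch.

**Corollary 1.3.** *The closed points of $\mathcal G_{g,n}$ are exactly the curves obtained by gluing principal atoms and stable pointed projective lines nodally along a tree.*

The *genus* of a singularity with $b$ branches is $\delta-b+1$.

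**Theorem 1.4.** *Let $\mathcal U\subset\mathcal G_{g,n}$ be any open substack with a good moduli space. Then $\mathcal U\cap\mathcal M_{g,n}$ is saturated if and only if $\mathcal U$ contains no atom $Y(C,\sigma)$ with $C$ smooth. This holds in each of the following cases.*

*(a) No curve in $\mathcal U$ has a non-nodal singularity of genus $g$ with at least $n$ branches.*

*(b) $n=0$, and every singularity of genus $g$ occurring in $\mathcal U$ is of type ADE.*

For ADE curves, saturation therefore holds whenever $n=0$ or $n\ge4$. For type $A$ the answer is complete.

**Theorem 1.5.** *The conclusion of [GMP1, Theorem A] holds for all $(g,n,r)$ except*
$$n=1,\ r\ge2g\qquad\text{and}\qquad n=2,\ r\ge2g+1.$$
*In each exceptional case it fails, even for an open substack with a separated good moduli space.*

**Theorem 1.6.** *For every $r\ge1$, the open immersion $\mathcal M^r_{g,n}\subset\mathcal G_{g,n}$ is $\Theta$-complete and S-complete.*

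The proof of Theorem 1.1 does not try to realize a specialization over $\Theta$. Instead, it uses the $\mathbb G_m$ of one atom to modify the family until the special fibre is less singular. This rescaling is in the tradition of Pinkham [Pin] and of semistable reduction in [AHLH]. The Milnor number need not drop in the process, so Lemma 4.2 supplies a finer invariant that does.

## 2. Atoms and the two degenerations

### 2.1. Conventions

Markings are suppressed from the notation, and isomorphisms respect them. Put $R=k[[\pi]]$ and $K=k((\pi))$.

The stack $\mathcal G_{g,n}$ is of finite type [TV, §2]. It is a quotient of a subscheme of a pointed Hilbert scheme by a general linear group, so it has affine diagonal.

Write $C\rightsquigarrow C_0$ if $C_0$ lies in the closure of $C$. Equivalently, some family over $R$ has generic fibre $C_K$ and special fibre $C_0$. A *test configuration* is a $\mathbb G_m$-equivariant family in $\mathcal G_{g,n}$ over $\operatorname{Spec}k[u]$, where $\deg u=1$. The quotient presentation gives two standard facts.

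* If $C\rightsquigarrow C_0$ and $C\not\cong C_0$, then $\dim\operatorname{Aut}C<\dim\operatorname{Aut}C_0$.
* A test configuration with trivial action on its central fibre is a product.

A function has degree $d$ if $f(\lambda x)=\lambda^df(x)$. A point $x$ *flows* to $\lim_{\lambda\to0}\lambda x$. Equivariant families over affine bases have invariant affine neighbourhoods, because $\omega(\sum p_i)$ is equivariant and ample.

We use the following form of [AHR, Theorem 1.1].

**Slice theorem.** *Given $\mathbb G_m\subset\operatorname{Aut}C_0$, there are an affine $\mathbb G_m$-scheme $S$ of finite type, a fixed point $o$, and a smooth morphism $[S/\mathbb G_m]\to\mathcal G_{g,n}$ inducing this inclusion at $o$, such that the preimage of $B\operatorname{Aut}C_0$ is $[o/\mathbb G_m]$. If $\operatorname{Aut}C_0=\mathbb G_m$, the morphism can be taken affine and étale. The same holds for open substacks of $\mathcal G_{g,n}$.*

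### 2.2. Singularities

Let $O\subset\prod_{i=1}^bk[[t_i]]$ be a reduced curve singularity inside its normalization. Let $\delta$ be its colength and $\prod(t_i^{c_i})$ its conductor. We use these standard facts (see [TV, §4.1]).

* $\sum c_i\le2\delta$, with equality exactly when $O$ is Gorenstein.
* The module $\omega_O$ consists of the forms $\eta$ with $\sum\operatorname{Res}(f\eta)=0$ for all $f\in O$. Their pole orders are at most $c_i$, with equality for a generator.
* A Gorenstein singularity that is the union of two subcurves meeting in a reduced point is a node. For every non-nodal Gorenstein singularity, all $c_i\ge2$.

For a non-nodal Gorenstein singularity put
$$a_i=c_i-1,\qquad \ell=\operatorname{lcm}(a_i),\qquad w_i=\ell/a_i.\tag{1}$$
Grade $\widetilde A=\prod k[t_i]$ by $\deg t_i=w_i$. The conductor is then exactly the part of degree $>\ell$.

**Lemma 2.1.** *Let $a_i\ge1$, and define $\ell,w_i$ by (1). Let $A\subset\widetilde A$ be a graded subalgebra with $A_0=k$ and colength $\frac12\sum(a_i+1)$. Suppose that $\eta=(\gamma_it_i^{-a_i-1}dt_i)_i$, with all $\gamma_i\ne0$, satisfies $\sum\operatorname{Res}(f\eta)=0$ for $f\in A_\ell$. Then $A$ is Gorenstein with conductor exponents $a_i+1$.*

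*Proof.* For homogeneous $f$ of any other degree the residues vanish, so $\eta\in\omega_A$. Hence $c_i\ge a_i+1$. The inequality $\sum c_i\le2\delta$ forces equality throughout. ∎

For such an $A$, add a smooth point $\infty_i$ to each branch of $\operatorname{Spec}A$. Mark some of these points, including all those with $a_i=1$. The result is an **atom**, and the origin is its **vertex**. The degree of $\omega$ on branch $i$ is $a_i-1$, so the log canonical bundle is ample.

Filter $O$ by weighted order. Lemma 2.1 applies to $\operatorname{gr}O$ and the initial form of a generator of $\omega_O$. Thus $\operatorname{gr}O$ is Gorenstein, with the same $b$, $\delta$ and $c_i$ as $O$.

Suppose $\mathbb G_m$ acts on a Gorenstein curve with a non-nodal singular point $q$. Choose the $t_i$ and a generator $\eta$ homogeneous. Then $a_i\deg t_i=-\deg\eta$ for every $i$. So $\deg t_i=Nw_i$ for an integer $N$, which we call the **index** at $q$. This has three consequences.

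* If $N>0$, the points flowing to $q$ form an open set $\operatorname{Spec}A$, with $A=\operatorname{gr}O$.
* A quasi-homogeneous singularity, such as an ADE singularity, is unchanged by $\operatorname{gr}$.
* The stabilizer of $A$ in the torus $T=\mathbb G_m^b$ rescaling the $t_i$ is one-dimensional.

### 2.3. Atomization

We recall the construction of [TV, Theorem 1.3]. Let $\widetilde C$ be the normalization of $C$ at its non-nodal singular points. In $\widetilde C\times\operatorname{Spec}R$, blow up the ideal $(t_i,\pi^{w_i})$ at each branch. This attaches to the special fibre, at a node, a line with coordinate $\tau_i=t_i/\pi^{w_i}$.

Pinch the sections $\tau_i=0$ using the subalgebra of $\prod R[[\tau_i]]$ topologically spanned by the elements $\pi^{-s}f$, where $f\in O$ has weighted order $s$. This subalgebra has free cokernel and reduces to $\operatorname{gr}O$. We obtain a flat family with generic fibre $C_K$, whose special fibre is $\widetilde C$ with atoms attached.

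Finally, contract the unstable rational components of $\widetilde C$. They lie in the nodal locus, so this is ordinary stabilization. The resulting special fibre $C^{\rm at}$ is atomic, we have $C\rightsquigarrow C^{\rm at}$, and each non-nodal singularity $O$ has been replaced by $\operatorname{gr}O$.

### 2.4. Contraction

This is the construction of [Pin] and [CY, Theorems 2.6–2.7]; see also [TV]. Let $E\in\mathcal G_{h,n'}$. Call $0\neq\sigma\in H^0(\omega_E)$ **good** if it generates $\omega_E$ at every singular point.

Let $z_1,\dots,z_b$ be the points that are markings or zeros of $\sigma$. By ampleness, every component contains one of them. Put $a_i=1+\operatorname{ord}_{z_i}\sigma$, and define $\ell,w_i$ by (1).

Let $B$ be the coordinate ring of $E\setminus\{z_i\}$. Let $B_s\subset B$ consist of the functions with pole order at most $s/w_i$ at each $z_i$. Leading terms embed $A=\operatorname{gr}B$ in $\widetilde A$, where $t_i$ is the inverse of a local parameter at $z_i$. By Riemann–Roch, the colength is
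$$h+b-1=\tfrac12\sum(a_i+1).$$
The residue theorem for $f\sigma$, with $f\in B_\ell$, gives the remaining hypothesis of Lemma 2.1. So $A$ defines an atom $Y(E,\sigma)$, in which we mark $\infty_i$ exactly when $z_i$ is marked.

Put $\mathcal B=\bigoplus B_su^s$. The family $\operatorname{Proj}\bigoplus_j(\mathcal B\cap B_j[u])$ is flat over $k[u]$. Its fibres are $\operatorname{Proj}\bigoplus B_j=E$ and $\operatorname{Proj}\bigoplus A_{\le j}=Y(E,\sigma)$, and $z_i$ specializes to $\infty_i$. Thus $E\rightsquigarrow Y(E,\sigma)$.

A contraction of $C$ is therefore a specialization of $C$. It is not isomorphic to $C$: pointed normalization at nodes does not change $\operatorname{Aut}^\circ$, so $\dim\operatorname{Aut}$ strictly increases.

## 3. Equivariant families

The next two lemmas treat the two possible signs of an action on the base.

**Lemma 3.1.** *Suppose the central fibre $C_0$ of a test configuration has a piece $Y$ that is an atom. Suppose $\mathbb G_m$ acts on $Y$ by $\deg t_i=Nw_i$ with $N>0$, and trivially on the rest of $C_0$. Then the general fibre is obtained from $C_0$ by replacing $Y$ with a curve $E$ such that $Y=Y(E,\sigma)$ for a good $\sigma$. The $z_i$ are the points of $E$ that do not flow to the vertex.*

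*Proof.* At a node attaching $Y$, the family has an equivariant formal equation $xy=h(u)$. Here $\deg xy<0$, so $h=0$. These nodes therefore persist along sections. Normalize along them. The other connected components are products, so we may assume $C_0=Y$.

Let $\operatorname{Spec}\mathcal B$ be an invariant affine neighbourhood of the vertex $q$. The total space is reduced, all its components pass through $q$, and its cotangent space at $q$ has positive degrees. Hence $\mathcal B=k\oplus\mathcal B_{>0}$. So $\operatorname{Spec}\mathcal B$ is exactly the set of points flowing to $q$, and $\mathcal B/u=A$.

Near $\infty_i$, choose a homogeneous lift $s_i$ of $1/t_i$. Its zero locus is an invariant section $z_i$. Since $\deg s_i<0$, this section consists of all the points flowing to $\infty_i$. By properness, every point flows to $q$ or to some $\infty_i$. Thus $\operatorname{Spec}\mathcal B$ is the complement of the sections $z_i$, and the markings are among these sections.

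The relative dualizing module on $\operatorname{Spec}\mathcal B$ is graded and invertible. It therefore has a homogeneous generator, of degree $-N\ell$. Along $z_i$ this generator has an expansion
$$\sum_j\gamma_j\,u^{Nw_i(j+1-a_i)}s_i^j\,ds_i .$$
The exponents of $u$ are nonnegative, and restriction to $Y$ shows that $\gamma_{a_i-1}\ne0$. Its restriction $\sigma$ to the fibre $E$ at $u=1$ is thus good, and vanishes to order exactly $a_i-1$ at $z_i$. In particular, each unmarked $z_i$ is a zero of $\sigma$.

Likewise, $f\in\mathcal B_d$ has an expansion $\sum_j\beta_ju^{d+Nw_ij}s_i^j$. On $E$ it has pole order at most $d/(Nw_i)$, and the coefficient of that order is the coefficient of $f|_Y$. Hence $A\subset\operatorname{gr}B$. Both algebras have colength $p_a(E)+b-1$ in $\widetilde A$, so they are equal. ∎

**Example 3.2.** Let $Y$ be an atom with $A=k[x,y]/(f)$. Let $F$ be $f$ plus terms of lower weighted degree. Weighted homogenization, followed by closure in the weighted projective plane, gives a test configuration from the completion $E$ of $\{F=0\}$ to $Y$. By Lemma 3.1, $Y=Y(E,\sigma)$, and the $z_i$ are the points at infinity. Conversely, if $\operatorname{gr}B=k[x,y]/(f)$, then lifting the generators and the relation gives $B=k[x,y]/(F)$ for such an $F$.

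Now let $\mathcal C$ be a family in $\mathcal G_{g,n}$ over $R$, and let $q$ be a non-nodal singular point of its special fibre. Put $\mathcal O=\widehat{\mathcal O}_{\mathcal C,q}$ and $O=\mathcal O/\pi$.

**Definition.** The family is **equisingular at $q$** if the normalization of $O$ lifts to an embedding $\mathcal O\subset\prod R[[t_i]]$ with the following property. For the weights $w_i$, the subalgebra $\operatorname{gr}\mathcal O\subset\prod R[t_i]$ is a direct summand in each degree, and it reduces to $\operatorname{gr}O$.

In that case $\mathcal O$ contains $\prod t_i^{c_i}R[[t_i]]$ and has free cokernel of rank $\delta$. The sections $t_i=0$ map to a single section of $\mathcal C$, away from which the family is smooth near $q$. The generic point $q_K$ of this section has the same $b$ and $\delta$ as $q$. Its conductor exponents are at most the $c_i$ and sum to $2\delta$, so they equal the $c_i$. Its associated graded algebra is therefore $\operatorname{gr}\mathcal O\otimes K$.

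**Lemma 3.3.** *Let $\mathcal D\to S$ be an equivariant family in $\mathcal G_{g,n}$ over a noetherian affine $\mathbb G_m$-scheme. Let $o$ be a fixed $k$-point, and let $q$ be a non-nodal singular point of $\mathcal D_o$ of index $N>0$. Suppose $\varphi:\operatorname{Spec}R\to S$ sends the closed point to $o$ and kills all homogeneous functions of positive degree. Then $\varphi^*\mathcal D$ is equisingular at $q$.*

*Proof.* Let $v$ be a variable of degree $-1$. The rule $\xi\mapsto v^{-\deg\xi}\varphi^*\xi$ defines an equivariant map $\operatorname{Spec}R[v]\to S$. It equals $\varphi$ at $v=1$ and is constant modulo $\pi$.

Choose an invariant affine neighbourhood of $q$ in $\mathcal D$ that meets $\mathcal D_o$ in $\operatorname{Spec}A$. Let $\operatorname{Spec}\mathcal B$ be its pullback to $R[v]$, so that $\mathcal B/\pi=A[v]$. Choose homogeneous $x_j\in\mathcal B$ lifting positive-degree generators of $A$.

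Fix a branch $i$ and put $e=Nw_i$. The point $y_i=\{t_i=1\}$ of $\operatorname{Spec}A$ is smooth and fixed by $\mu_e$. Let $\gamma\in\mathcal B$ be a homogeneous lift of the element that equals $t_i^{c_i}$ on branch $i$ and zero elsewhere. The locus $\gamma=1$ is $\mu_e$-stable and étale over $R[v]$ at $y_i$. It defines a $\mu_e$-equivariant $R[v]$-algebra map
$$\rho_i:\mathcal B\to R[[v]]$$
that reduces modulo $\pi$ to evaluation at $y_i$. Define a ring homomorphism $\nu_i$ by
$$\nu_i(f)=v^d\rho_i(f)\qquad(f\in\mathcal B_d).$$
By equivariance, $\nu_i(f)$ involves only powers of $v^e$.

We claim that no negative powers occur. This is clear for $d\ge0$, so let $d<0$. The graded ring $R[v,x_j]$ surjects onto $\mathcal B/\mathfrak m_q^M$ for every $M$, and $v$ is its only variable of negative degree. By Krull's intersection theorem, $f\in(v^{-d})$ at $q$. The locus where this holds is open and invariant, so it contains $y_i$. This proves the claim.

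Put $t_i=v^e$. Since $\nu_i(v)=1$, the maps $\nu_i$ induce
$$\nu:\mathcal O\to\prod R[[t_i]].$$
Modulo $\pi$ this is the normalization map. Moreover, $\nu(x_j)$ has weighted order at least that of its reduction.

Choose monomials in the $x_j$ that reduce to a basis of $A$. They span $\mathcal O$ topologically over $R$. The initial forms of their images under $\nu$ reduce to that same basis, so they form a basis of a direct summand in each degree. Hence $\nu$ is injective and has the required associated graded algebra. ∎

### Proof of Theorem 1.6

Consider an equivariant family in $\mathcal G_{g,n}$ over
$$S=\operatorname{Spec}R[u]\qquad\text{or}\qquad S=\operatorname{Spec}R[u,v]/(uv-\pi),$$
where $\deg u=1$ and $\deg v=-1$. Suppose all fibres away from the origin $o$ lie in $\mathcal M^r_{g,n}$. We must show that the fibre at $o$ does too. This can be checked after extending the valuation ring and the ground field, so taking $R=k[[\pi]]$ loses no generality.

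Let $q$ be a non-nodal singular point of the fibre at $o$, of index $N$. We find a nonconstant arc through $o$ along which the family is equisingular at $q$.

* If $N>0$, apply Lemma 3.3 to the arc $u=0$.
* If $N<0$, invert the action. Apply the lemma to $u=0$ for the first base and to $v=0$ for the second.
* If $N=0$, restrict to the $u$-axis over $k$. Generators and equations of the singularity lift in degree zero, and such equations cannot involve $u$. So the formal deformation of $q$ along this axis is trivial.

The generic singularity $q_K$ has type $A_m$ with $2\le m\le r$. The graded algebras of $q$ and $q_K$ have the same Hilbert function and the same weights $w_i=1$.

If $b=1$, the graded algebra of $q$ therefore contains $t^2$. If $b=2$, it contains a nonzero element $(\alpha t_1,\beta t_2)$, and $\alpha\beta\ne0$ because $c_1,c_2\ge2$. In both cases $q$ has multiplicity two, so it is of type $A$. Its invariants $b$ and $\delta$ show that it is $A_m$. ∎

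## 4. Closed points

**Proposition 4.1.** *Let $\mathcal C$ be a family over $R$. Suppose its special fibre $C_0$ has a piece $Y$ that is an atom, with vertex $q$. Then at least one of the following holds.*

1. *$\mathcal C$ is equisingular at $q$.*
2. *After a finite extension of $R$, the generic fibre has another model in $\mathcal G_{g,n}$. Its special fibre $C_1$ is obtained from $C_0$ by replacing $Y$ with a curve $E\not\cong Y$ such that $Y=Y(E,\sigma)$.*

*Proof.* Let $\mathbb G_m$ act on $Y$ by its grading, and trivially on the rest of $C_0$. Take $(S,o)$ from the slice theorem. By smoothness, $\mathcal C$ lifts to an arc $\varphi:\operatorname{Spec}R\to S$ through $o$. Choose homogeneous algebra generators $\xi_j$ of $k[S]$ that vanish at $o$, and let $e_j=\deg\xi_j$.

If $\varphi^*\xi_j=0$ whenever $e_j>0$, then Lemma 3.3 gives (1). Otherwise put
$$s=\min_{e_j>0}\frac{\operatorname{val}(\varphi^*\xi_j)}{e_j}>0.\tag{2}$$
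After a finite extension, $s$ is an integer. The translate $\pi^{-s}\cdot\varphi$ has coordinates $\pi^{-se_j}\varphi^*\xi_j\in R$, so it defines another model of the generic fibre.

At its closed point $o_1$, all coordinates with $e_j\le0$ vanish and some coordinate with $e_j>0$ does not. Thus $o_1\ne o$, and $o_1$ flows to $o$. Lemma 3.1 describes the fibre $C_1$ at $o_1$. The slice theorem gives $C_1\not\cong C_0$, so $E\not\cong Y$. ∎

For a non-nodal singularity $q$ with graded algebra $A$, put
$$\mu(q)=2\delta-b+1,\qquad \varepsilon(q)=\sum_ss\,\dim(\widetilde A_s/A_s),\qquad \kappa(q)=(\mu(q),-\varepsilon(q)).$$
Since $\mu=1+\sum a_i$, only finitely many values of $\varepsilon$ occur for each $\mu$. The values of $\kappa$ are therefore well ordered lexicographically. They are unchanged by atomization.

**Lemma 4.2.** *Let $q$ be the vertex of $Y=Y(E,\sigma)$, and suppose $E\not\cong Y$. Then $\kappa(x)<\kappa(q)$ for every non-nodal singular point $x$ of $E$.*

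*Proof.* Let $E$ have $M$ components, of geometric genera $g_j$. We have $\mu(q)=2p_a(E)+b-1$, so the genus formula gives
$$\mu(q)=\sum_y\mu(y)+2\sum_jg_j+\Big(\sum_y(b_y-1)-M+1\Big)+(b-M).$$
Here $y$ runs over the singular points of $E$, and $b_y$ is the number of branches at $y$. The first bracket is nonnegative because $E$ is connected. The second is nonnegative because every component contains some $z_i$. Hence $\mu(x)\le\mu(q)$.

Suppose equality holds. Then $x$ is the only singular point, all $g_j=0$, and $M=b=b_x$. So each component has exactly one branch at $x$ and exactly one point $z_i$. Choose a coordinate $t_i$ on its normalization that puts these at $0$ and $\infty$.

On this line, $\sigma$ vanishes to order $a_i-1$ at $\infty$ and has no other zeros. It therefore has a pole of order $a_i+1$ at $0$. Thus $x$ and $q$ have the same conductor exponents and weights, and
$$\widetilde A_{>\ell}\subset B\subset\widetilde A.$$

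The graded algebra of $x$ is spanned by the lowest-degree terms of elements of $B$. That of $q$ is spanned by their highest-degree terms. Consider the Plücker vector of the subspace $B/\widetilde A_{>\ell}\subset\widetilde A/\widetilde A_{>\ell}$. Its smallest and largest weights are the total degrees of these two graded algebras modulo $\widetilde A_{>\ell}$.

Hence $\varepsilon(x)\ge\varepsilon(q)$, with equality only if $B$ is graded. If $B$ is graded, then $E\cong Y$, which is excluded. ∎

**Lemma 4.3.** *Let $\mathcal C$ have generic fibre $C_K$ and special fibre $C_0$, where $C$ and $C_0$ are atomic. If $\mathcal C$ is equisingular at every non-nodal singular point of $C_0$, then $C_0\cong C$.*

*Proof.* The equisingular sections match the non-nodal singular points of $C$ with those of $C_0$, and they match the branches.

Let $A'$ and $A$ be the graded algebras at corresponding points of $C$ and $C_0$. The algebras $A'\otimes K$ and $\operatorname{gr}\mathcal O\otimes K$ differ by an element of $T(K)$. So $A$ lies in the closure of the $T$-orbit of $A'$ in a Grassmannian of $\widetilde A/\widetilde A_{>\ell}$. Both orbits have dimension $b-1$ by §2.2, so they coincide. Thus $A\cong A'$, compatibly with the labelling of branches.

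Normalize $\mathcal C$ along the equisingular sections, and mark their preimages. This gives a possibly disconnected family of pointed nodal curves with constant generic fibre. In either fibre, each new marking lies on a line with at most one other special point, because the curves are atomic. All other components are stable. Each connected component of a fibre is therefore one of the following:

* a stable curve with some of these lines attached;
* one such line, with no other special point;
* one such line, with an original marking;
* two such lines meeting at a node.

The genus and the set of markings determine which case occurs, so it is the same in both fibres. In the first case the stabilizations are isomorphic, because $\overline{\mathcal M}_{h,n'}$ is separated.

So $C$ and $C_0$ are assembled from isomorphic atoms and isomorphic stable curves by the same nodal gluings. ∎

### Proof of Theorem 1.1

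The conditions are necessary by §2.3 and §2.4.

Conversely, suppose $C$ satisfies them, and let $C\rightsquigarrow C_0$ with $C_0\in\mathcal X$. We prove $C_0\cong C$ by induction on the multiset of values of $\kappa$ at the non-nodal singular points of $C_0$. We use the usual well-ordering of finite multisets, in which replacing an element by finitely many smaller ones decreases the multiset.

We may replace $C_0$ by $C_0^{\rm at}\in\mathcal X$. This preserves the multiset. Moreover, if $C_0^{\rm at}\cong C$, then $C$ and $C_0$ specialize to each other and so are isomorphic.

Choose a family over $R$ realizing $C\rightsquigarrow C_0$. Suppose it is not equisingular at some vertex. Proposition 4.1 then gives
$$C\rightsquigarrow C_1\rightsquigarrow C_0,$$
where $C_0$ is a contraction of $C_1$. Since $\mathcal X$ is open, $C_1\in\mathcal X$. By Lemma 4.2 and induction, $C_1\cong C$. But then $C_0$ is a contraction of $C$ lying in $\mathcal X$, a contradiction.

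So the family is equisingular at every vertex, and Lemma 4.3 gives $C_0\cong C$. ∎

Corollary 1.2 follows from Theorem 1.1 and Example 3.2, after completing the square.

*Remark.* For $n=0$ and $r=2g$, condition (3) in the definition of special curves in [GMP1] must be restricted to curves with a smooth Weierstrass point. Indeed, glue the two ends of the $A_{2g-1}$-atom. The result is honestly hyperelliptic and is closed by Corollary 1.2, but it is not the even atom.

### Proof of Corollary 1.3

We first recall that a singular base point $x$ of $\omega_E$ is a separating node (cf. [Cat]). By duality, $\dim\operatorname{Hom}(\mathfrak m_x,\mathcal O_E)=2$. The sheaf $\mathcal Hom(\mathfrak m_x,\mathcal O_E)=\mathcal End(\mathfrak m_x)$ is the structure sheaf of a partial normalization of colength one, which must therefore be disconnected. So $E$ is the union of two subcurves meeting in the reduced point $x$, and $x$ is a separating node.

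Let $C$ be closed, and normalize all its separating nodes. A resulting piece of genus zero is a smooth line, because non-nodal singularities have positive genus. A resulting piece $E$ of positive genus has a good differential. By Theorem 1.1, it is an atom.

On an atom, $\omega$ has no base points. The homogeneous generator $\eta$ generates it on $\operatorname{Spec}A$. A base point at $\infty_i$ would give $h^0(\mathcal O(\infty_i))=2$. Then $(0,\dots,t_i,\dots,0)\in A$, contradicting $c_i\ge2$.

By Bertini's theorem, a general $\sigma$ therefore has simple zeros away from the markings. So $E\cong Y(E,\sigma)$ is principal.

Conversely, consider a tree as in the statement. It is atomic. By the residue theorem, a piece containing a separating node has no good differential. A smooth line has none either. It remains to show that $Y(Y,\sigma)\cong Y$ for a principal atom $Y$ and every good $\sigma$.

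We have $H^0(\omega_Y)=A_{<\ell}\,\eta$ and $\ell\le2$. If $\ell=1$, then $\sigma$ is a multiple of $\eta$, and the claim is clear. If $\ell=2$, we may write $\sigma=(1+f)\eta$ with $f=(\alpha_it_i)_i\in A_1$, where $\alpha_i=0$ on the marked branches.

The substitution $t_i\mapsto t_i/(1+\alpha_it_i)$ sends $a\in A_d$ to $a/(1+f)^d$. It therefore defines an automorphism of $Y$. This automorphism fixes the markings and moves the zeros of $\sigma$ to the unmarked points $\infty_i$. Hence $Y(Y,\sigma)\cong Y(Y,\eta)=Y$. ∎

## 5. Saturation

**Lemma 5.1.** *Suppose a test configuration $\mathcal D$ has smooth general fibre $C$ and central fibre $C_0\not\cong C$. Then $C_0$ is an atom of positive index. In particular, $C_0=Y(C,\sigma)$ for some $\sigma$.*

*Proof.* The curve $C_0$ is not nodal, because $\overline{\mathcal M}_{g,n}$ is separated. Hence all its components have geometric genus less than $g$.

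The surface $\mathcal D$ is normal. Resolve the equivariant birational map $C\times\mathbb A^1\dashrightarrow\mathcal D$ by blowing up fixed points. The resulting central fibre is $C$ with disjoint chains of rational curves attached. The flow along each chain is directed towards $C$. By the first paragraph, $C$ is contracted to a point $q\in C_0$.

The blow-ups are toric in $u$ and a local parameter on $C$. So, away from $q$, the reduced curve $C_0$ is nodal and consists of chains issuing from $q$. In particular, $q$ is its non-nodal point. Markings can lie only at the far ends of the chains, at most one on each.

The last component of a chain of length at least two would violate ampleness. So every chain has length one, and $C_0$ is an atom of positive index. Now apply Lemma 3.1. ∎

### Proof of Theorem 1.4

Suppose $Y(C,\sigma)\in\mathcal U$ with $C$ smooth. Then $C\in\mathcal U$ by openness, and the two curves have the same image in the good moduli space. So saturation fails.

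Conversely, suppose some fibre of the good moduli space contains both a smooth curve $C$ and a singular curve. Its closed point $Y$ has a positive-dimensional automorphism group, so $Y\not\cong C$. The group $G=\operatorname{Aut}Y$ is reductive. By [AHR, Theorem 4.12], the fibre has the form $[X/G]$ with $X$ affine, and $Y$ corresponds to a fixed point.

The Hilbert–Mumford criterion gives a test configuration from $C$ to $Y$. By Lemma 5.1, $Y=Y(C,\sigma)$. Its vertex has genus $g$ and at least $n$ branches. This proves the equivalence and (a).

For (b), we show that such a closed point $Y$ cannot exist. The group $G^\circ$ embeds in a product of copies of $\operatorname{Aut}(\mathbb P^1,0)$. It is solvable and reductive, hence a torus. It commutes with the grading action, so it lies in $T$. By §2.2, $G^\circ=\mathbb G_m$. This subgroup is central in $G$, because conjugation cannot change the sign of the index.

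Let $C'$ be any smooth curve with a test configuration to $Y$. This test configuration lies in $\mathcal U$ and factors through $[X/G]$. It is therefore given by a point $c\in X$ and a cocharacter of $G$ [HL, Theorem 1.4.8]. The group $\operatorname{Aut}C'=\operatorname{Stab}_G(c)$ commutes with that cocharacter, so it acts on the test configuration. By Lemma 3.1, **every automorphism of $C'$ permutes the points $z_i$.**

Now let $n=0$, and let the vertex be of type ADE. Type $D$ cannot occur, because it has a branch with $c_i=2$, which would have to be marked. For each remaining type, Example 3.2 gives a test configuration to $Y$ from the following smooth curve.

| Vertex | $C'$ | Automorphism: $(x,y)\mapsto$ |
|---|---|---|
| $A_{2g}$ | $y^2=x^{2g+1}+x$ | $(1/x,\ y/x^{g+1})$ |
| $A_{2g+1}$ | $y^2=x^{2g+2}+1$ | $(1/x,\ y/x^{g+1})$ |
| $E_6$ | $y^3+x^4+y=0$ | $(x/y,\ 1/y)$ |
| $E_7$ | $y^3+x^3y+x=0$ | $(y/x,\ 1/x)$ |
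| $E_8$ | $y^3=x^5-x$ | $(1/x,\ -y/x^2)$ |

Each automorphism sends a point at infinity to a finite point. This contradiction proves (b). ∎

## 6. Sharpness: proof of Theorem 1.5

An $A_m$-singularity has genus $\lfloor m/2\rfloor$. It has one branch for even $m$ and two for odd $m$. So Theorem 1.4 covers all the non-exceptional cases.

Now let $n\in\{1,2\}$ and $g\ge1$, and put $m=2g+n-1$. Let $\mathcal U\subset\mathcal M^m_{g,n}$ consist of the curves such that

* every irreducible component carries a marking, and
* no separating singularity has type $A_j$ with $j<m$.

The first condition says that $\mathcal O(\sum p_i)$ is ample, so it is open. The second is open because a separating $A_j$-singularity specializes to a separating $A_j$-singularity [AFSW, Proposition 2.10].

The stack $\mathcal U$ contains $\mathcal M_{g,n}$. It also contains the fully marked $A_m$-atom $Y$, for which $\operatorname{Aut}Y=\mathbb G_m$. All the smooth curves $y^2=f(x)$ with $\deg f=m+1$, marked at infinity, specialize to $Y$. It therefore suffices to prove that **$\mathcal U$ has a separated good moduli space**. Such examples were known for $g=1$ and for $(g,n)=(2,1)$; see [AFSW].

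### Step 1. Two closed substacks

Let $\mathcal Z^+\subset\mathcal U$ be the reduced closed locus of curves with an $A_m$-singularity. These curves arise by crimping $n$ copies of $(\mathbb P^1,0,\infty)$, and
$$\mathcal Z^+\cong[\mathbb A^{g-1}/\mathbb G_m].$$

Let $\mathcal Z^-\subset\mathcal U$ be the reduced closed locus where $h^0(p_1+p_n)\ge2$. The pencil presents these curves as
$$y^2=x^{m+1}+\beta_{m-1}x^{m-1}+\dots+\beta_0,$$
marked at infinity, and $\mathcal Z^-\cong[\mathbb A^m/\mathbb G_m]$.

In each presentation the weights are nonzero and of one sign, and the origin is $Y$. For these standard descriptions see [vdW], [ASW, Proposition 3.9] and [GMP1, §§3, 4.1]. The two loci meet only at $Y$.

### Step 2. The stack $\mathcal U\setminus\mathcal Z^+$ is separated

This follows Smyth's argument for contracting unmarked components [Smy].

A curve $C_0$ in this stack has stable pointed normalization. Indeed, an unstable component would be a line with one marking and one branch of a singularity. For $n=1$ that singularity would be $A_{2g}$. For $n=2$ it would be separating, hence $A_{2g+1}$. In particular, $\operatorname{Aut}C_0$ is finite.

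Since $\mathcal M_{g,n}$ is dense, we may test separatedness on families $\mathcal C/R$ with smooth generic fibre. Such a $\mathcal C$ is normal. After a finite extension, choose a nodal model $\mathcal C'\to\mathcal C$ that is an isomorphism over the smooth locus of $\mathcal C/R$.

Let $\Gamma$ be the strict transform of a component of the special fibre $C_0$. Each point of $\Gamma$ over a singular point $q$ is a node of $C_0'$, by Zariski's main theorem. What is attached at that node is not an unmarked rational tail. Such a tail would contain no strict transform, so it would be the whole fibre over $q$, and contracting it would make $q$ smooth.

Hence $\Gamma$ survives in the stable model, together with its markings. So $\mathcal C$ is the normal model obtained from the stable model by contracting exactly the unmarked components. It is determined by its generic fibre.

### Step 3. A chart

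Take an affine étale slice $f:\mathcal W=[S/\mathbb G_m]\to\mathcal U$ at $Y$, with $\mathbb G_m$ acting on $Y$ by its grading. By Steps 1 and 2, $Y$ is the only point of $\mathcal U$ with infinite automorphism group. So $o$ is the only fixed point of $S$.

Let $S^-$ and $S^+$ be the loci tending to $o$ as $\lambda\to0$ and as $\lambda\to\infty$, respectively. Since $o$ is the only fixed point, $S^+$ is the zero set of the functions of positive degree. Lemma 3.1 and Example 3.2 show that $S^-$ maps to $\mathcal Z^-$. Lemma 3.3, applied to the arcs $\pi^{-1}\cdot x$ with $x\in S^+$, shows that $S^+$ maps to $\mathcal Z^+$.

The map $f$ has sections $\iota^\pm$ over $\mathcal Z^\pm$. To see this, note that $f^{-1}(\mathcal Z^\pm)$ is given by a graded étale algebra over a polynomial ring $P$ whose weights have one sign. Hensel's lemma at $o$ maps this algebra equivariantly to $\widehat P$, and homogeneous elements of $\widehat P$ lie in $P$.

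The image of $\iota^\pm$ is open in $f^{-1}(\mathcal Z^\pm)$ and contains $o$, so it contains $[S^\pm/\mathbb G_m]$. All its points specialize to $o$, and $\mathcal Z^+\cap\mathcal Z^-=\{Y\}$. So the image is exactly $[S^\pm/\mathbb G_m]$ as a set.

### Step 4. The valuative criteria

By [AHLH, Theorem A], a finite type stack with affine diagonal in characteristic zero has a separated good moduli space if it is $\Theta$-complete and S-complete. Both conditions may be checked after extending the valuation ring, and both hold for quotients of affine schemes by $\mathbb G_m$ [AHLH, §3].

*$\Theta$-completeness.* Consider a map $\Theta_R\setminus0\to\mathcal U$. If the action on the central fibre over $K$ is trivial, the map factors through $\operatorname{Spec}R$ and extends.

Otherwise that fibre is $Y$. Since $f$ is étale, the generic point then lies in the image of $S^+\cup S^-$. So the whole map factors through one of the closed substacks $\mathcal Z^\pm$, where it extends.

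*S-completeness.* A map $\overline{\mathrm{ST}}_R\setminus0\to\mathcal U$ consists of two families $\mathcal C,\mathcal C'$ over $R$ and an isomorphism of their generic fibres. If the generic fibre lies in $\mathcal Z^+$, the map extends inside $\mathcal Z^+$. Assume that it does not.

If the special fibre of $\mathcal C$ lies outside $\mathcal Z^+$, put $\mathcal C_1=\mathcal C$. Otherwise, lift its closed point by $\iota^+$, and lift the family to $S$ by étaleness. The generic point of this arc is not in $S^+$, so the rescaling (2) applies. It gives a model $\mathcal C_1$, together with a lift whose closed point lies in $S^-\setminus\{o\}$. This is the unique lift of $\mathcal C_1$ to $\mathcal W$ that agrees with $\iota^-$ at the closed point. Define $\mathcal C_1'$ in the same way.

By Step 2, the generic isomorphism extends to $\mathcal C_1\cong\mathcal C_1'$. If neither family was modified, the given map factors through $\operatorname{Spec}R$ and extends.

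Otherwise, the common model has special fibre in $\mathcal Z^-$. Both original families then have lifts to $\mathcal W$ that agree generically with the distinguished lift of the common model. So the map from $\overline{\mathrm{ST}}_R\setminus0$ lifts to $\mathcal W$, where it extends. ∎
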